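# Symmetric monoidal coherence, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimram has used rewriting to describe the Lawvere 2-theory of symmetric monoidal categories: once its associator and unitors are made strict, it is the theory of lists and color-preserving bijections. In particular, every structural diagram whose source has no repeated variable commutes. We give a short proof of these results. It rests on one observation: after a chosen occurrence of a variable has been moved to the front of its source and target, a structural morphism is the identity of this variable tensored with another structural morphism. Checking this takes one pentagon and two hexagons, and coherence follows by induction on the number of occurrences. We need neither coherence for monoidal categories, nor a presentation of the symmetric groups, nor critical pairs.

## 1. Introduction

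### 1.1. Coherence results

A coherence theorem determines which composites of structural morphisms are equal. For monoidal categories all parallel formal composites are, but in the presence of a symmetry the morphism $x\otimes x\to x\otimes x$ exchanging the factors must be kept apart from the identity. Mimram [Mim25] treats such situations as *relative* coherence: a set $W$ of structural morphisms is turned into identities, and the problem is to describe what remains. His article culminates in the solution of this problem for symmetric monoidal categories, and this is the result we reprove.

### 1.2. Coherence for symmetric monoidal categories

A *symmetric monoidal category* is a category with a bifunctor $\otimes$, an object $e$ and natural isomorphisms

$$\alpha_{a,b,c}:(a\otimes b)\otimes c\to a\otimes(b\otimes c),\quad \lambda_a:e\otimes a\to a,\quad \rho_a:a\otimes e\to a,\quad \gamma_{a,b}:a\otimes b\to b\otimes a$$

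subject to the following axioms. Composition is written from right to left, and an object also denotes its identity.

$$\alpha_{a,b,c\otimes d}\;\alpha_{a\otimes b,c,d}=(a\otimes\alpha_{b,c,d})\;\alpha_{a,b\otimes c,d}\;(\alpha_{a,b,c}\otimes d)\tag{P}$$

$$(a\otimes\lambda_b)\;\alpha_{a,e,b}=\rho_a\otimes b\tag{T}$$

$$\gamma_{b,a}\;\gamma_{a,b}=\mathrm{id}\tag{I}$$

$$\rho_a\;\gamma_{e,a}=\lambda_a\tag{U}$$

$$\alpha_{b,c,a}\;\gamma_{a,b\otimes c}\;\alpha_{a,b,c}=(b\otimes\gamma_{a,c})\;\alpha_{b,a,c}\;(\gamma_{a,b}\otimes c)\tag{H}$$

Let $\mathsf{SMon}$ be the Lawvere 2-theory presented by these data, and let $W=\{\alpha,\lambda,\rho\}$. The coherence theorem comes in two forms [Mim25, Sections 6.2 and 6.3], both going back in substance to Mac Lane [Mac63]:

- **(S1)** A formal diagram of structural morphisms commutes whenever no variable is repeated in its source.
- **(S2)** The quotient $\mathsf{SMon}/W$ is isomorphic to the Lawvere 2-theory $\mathcal S$ of lists and color-preserving bijections.

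### 1.3. Coherence from presentations and from rewriting

The classical proof [Mac63; Mac98, Section XI.1] has three stages. One proves coherence for monoidal categories, derives the Coxeter relations between adjacent symmetries, and appeals to Moore's theorem [Moo97] that these relations present the symmetric group. The first stage can be carried out by strictification [JS93] or by normalization [BD96]. The recent formalization by Carlier [Car26], building on Piceghello [Pic21], also normalizes to lists and then uses Coxeter groups.

Rewriting proofs [Laf03, GM12, Acc16] complete the axioms into a confluent system. In [Mim25], this means adding one rule and twelve relations, eliminating units, orienting the symmetries, proving termination, and finally lifting terms with repeated variables to terms without. Two other routes are known. Curien and Laplante-Anfossi [CLA23] use the simple connectedness of permuto-associahedra together with a change of presentation, and Olimpieri [Oli23] uses normalization in a term calculus for multicategories.

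### 1.4. Coherence from extraction

We follow a single occurrence of a variable $x$. Any term $t$ containing it has an evident isomorphism $p_t:t\to x\otimes t^\circ$, and we show that every structural morphism $f:t\to u$ has the form

$$f=p_u^{-1}\,(x\otimes f^\circ)\,p_t .$$

This property is stable under composition and inverses, so only the generators have to be examined. For the symmetry it holds by definition of $p$. For the associator, it is the pentagon when $x$ lies in the first argument, and the hexagon transfers it to the other two arguments. Since $f^\circ$ involves one occurrence fewer, induction does the rest. This one argument replaces all three classical stages, and it makes no distinction between repeated and distinct variables.

The ingredients have precedents. The map $p_t$ is essentially a tensorial strength [Koc72] evaluated at the unit, and the fact that functors with an invertible strength are determined by their value at the unit underlies strictification in [JS93]. Removing one letter at a time is the usual coset decomposition of symmetric groups, which appears through Lehmer codes in [CKS22]. Checking on generators that chosen isomorphisms are natural is the method of [BD96]. We have not seen these ideas combined into the argument below.

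### 1.5. Contents of the paper

Section 2 gives a criterion for recognizing quotients. For completeness, it also gives direct proofs of the three general theorems of [Mim25] on rigidity and convergence; those arguments are standard and we claim no novelty for them. Section 3 contains the new proof, whose core is Lemma 3.6. It can be read first, since it uses Section 2 only at the last step, through Lemmas 2.2 and 2.5.

## 2. Relative coherence

### 2.1. Quotients of categories

Let $W$ be a set of isomorphisms in a category $\mathcal C$, and let $\mathcal W$ be the subgroupoid generated by $W$ and all the objects.

**Definition 2.1.** A functor out of $\mathcal C$ is *$W$-strict* if it maps the elements of $W$, and hence all morphisms of $\mathcal W$, to identities. The *quotient* $\mathcal C\to\mathcal C/W$ is the $W$-strict functor through which every other one factors uniquely. The groupoid $\mathcal W$ is *rigid* if its parallel morphisms are equal.

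**Lemma 2.2.** *Let $Q:\mathcal C\to\mathcal D$ be $W$-strict, full, faithful and surjective on objects. Suppose that any two objects with the same image are joined by a morphism of $\mathcal W$. Then $Q$ is the quotient of $\mathcal C$ by $W$.*

*Proof.* A choice of preimages of objects extends to a functor $S$ with $QS=\mathrm{Id}$. Choose $w_x:x\to SQx$ in $\mathcal W$ for each object $x$. For $f:x\to y$, the morphisms $w_y\,f$ and $(SQf)\,w_x$ both have image $Qf$, so they are equal. A $W$-strict functor $G$ therefore satisfies $G=(GS)Q$. The factorization is unique because $Q$ has a section. ∎

**Theorem 2.3.** *The functor $\mathcal C\to\mathcal C/W$ is an equivalence if and only if $\mathcal W$ is rigid.*

*Proof.* Parallel morphisms of $\mathcal W$ have the same image, so faithfulness implies rigidity. Conversely, suppose that $\mathcal W$ is rigid and choose one object in each of its components. Let $n_x:x\to\hat x$ be the unique morphism of $\mathcal W$ from $x$ to a chosen object, and let $\mathcal N\subseteq\mathcal C$ be the full subcategory on the chosen objects. The functor $R:\mathcal C\to\mathcal N$ sending $f:x\to y$ to $n_y\,f\,n_x^{-1}$ is pseudo-inverse to the inclusion. It is $W$-strict by rigidity, and it is the quotient by Lemma 2.2. ∎

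### 2.2. Convergent rewriting systems

Let $\mathcal C$ be a groupoid presented by a directed graph with relations, and let $W$ be a set of edges. The presentation is *$W$-terminating* if there is no infinite $W$-path. It is *locally $W$-confluent* if any two edges of $W$ with the same source can be prolonged by $W$-paths into paths which are equal in $\mathcal C$. A *normal form* is a vertex from which no edge of $W$ starts. The next proof is the induction of Newman [New42], as used in [Mac63].

**Theorem 2.4.** *For a $W$-terminating and locally $W$-confluent presentation, $\mathcal W$ is rigid, and both the quotient functor and the inclusion of the full subcategory on normal forms are equivalences. Moreover, precomposition gives equivalences of functor categories $[\mathcal C/W,\mathcal D]\simeq[\mathcal C,\mathcal D]$, natural in $\mathcal D$.*

*Proof.* We show by well-founded induction that all $W$-paths from $x$ to a normal form define the same morphism $n_x:x\to\hat x$. This is clear if $x$ is normal. Otherwise, consider two such paths, with first edges $a_1$ and $a_2$. Choose $W$-paths $q_1,q_2$ with $q_1a_1=q_2a_2$, and a $W$-path $r$ from their common target to a normal form. By the induction hypothesis at the targets of $a_1$ and $a_2$, the two paths are equal to $rq_1a_1$ and $rq_2a_2$, which agree.

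Thus $n_y\,a=n_x$ for every $a:x\to y$ in $W$, and every morphism $x\to y$ of $\mathcal W$ equals $n_y^{-1}n_x$. Hence $\mathcal W$ is rigid and has one normal form in each component. Take these as the chosen objects in the proof of Theorem 2.3. Then $R$ is the quotient and is pseudo-inverse to the inclusion. Precomposition with these two functors gives the last claim. ∎

### 2.3. Quotients of Lawvere 2-theories

A *Lawvere 2-theory* $\mathcal T$ is a category enriched in groupoids whose objects are the natural numbers, $m$ being the $m$-th power of $1$, so that $\mathcal T(n,m)=\mathcal T(n,1)^m$. Morphisms are product-preserving 2-functors. For a set $W$ of 2-cells, $W$-strict morphisms and the quotient $\mathcal T/W$ are defined as before, and $\mathcal W$ now denotes the sub-2-theory generated by $W$ and all the 1-cells. It is *2-rigid* if each $\mathcal W(n,m)$ is rigid.

**Lemma 2.5.** *Let $Q:\mathcal T\to\mathcal U$ be a morphism which is the identity on 0-cells. If each functor $\mathcal T(n,1)\to\mathcal U(n,1)$ satisfies the hypotheses of Lemma 2.2 with respect to $\mathcal W(n,1)$, then $Q$ is the quotient of $\mathcal T$ by $W$.*

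*Proof.* The hypotheses pass to powers, hence to all hom-groupoids. A $W$-strict morphism $G$ maps the 2-cells of $\mathcal W$ to identities, so it factors uniquely through $Q$ on each hom-groupoid. Identities, projections and horizontally composable pairs of cells of $\mathcal U$ are images of such data in $\mathcal T$. The factorization thus preserves identities, products and horizontal composition, because $G$ does. ∎

**Theorem 2.6.** *The morphism $\mathcal T\to\mathcal T/W$ is an equivalence on all hom-groupoids if and only if $\mathcal W$ is 2-rigid.*

*Proof.* Faithfulness implies rigidity as before. Conversely, take the equivalences $R:\mathcal T(n,1)\to\mathcal N(n,1)$ from the proof of Theorem 2.3, together with their powers. They identify two 2-cells exactly when these differ by vertical composition, on both sides, with 2-cells of $\mathcal W$. By the exchange law, this relation is compatible with horizontal composition. The groupoids $\mathcal N(n,1)^m$ therefore inherit a structure of Lawvere 2-theory for which $R$ is a morphism, and Lemma 2.5 applies. ∎

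## 3. Coherence for symmetric monoidal categories

### 3.1. A theory of terms and a theory of lists

**Definition 3.1.** The Lawvere 2-theory $\mathsf{SMon}$ is generated by the 1-cells $\otimes:2\to1$ and $e:0\to1$ and the invertible 2-cells $\alpha,\lambda,\rho,\gamma$, subject to the five axioms of Section 1.2.

Fix $n$ and write $\mathcal F=\mathsf{SMon}(n,1)$. This is the free symmetric monoidal category on $x_1,\dots,x_n$; bifunctoriality and naturality are instances of the exchange law. Its objects are the *terms* built from the variables and $e$ using $\otimes$. Its morphisms are built from identities and components of $\alpha,\lambda,\rho,\gamma$ by composition, inversion and tensor product, and we will reason by induction on this construction.

**Definition 3.2.** The groupoid $\mathcal S(n,1)$ has the finite lists of variables among $x_1,\dots,x_n$ as objects. A morphism $\sigma:l\to l'$ is a bijection between positions which is *color-preserving*: $l'_{\sigma(i)}=l_i$. These groupoids form a Lawvere 2-theory $\mathcal S$ under substitution of lists for variables. Explicitly, the positions in the list obtained from $l$ by substituting a list $k_x$ for each variable $x$ are the pairs $(i,j)$, in lexicographic order, with $i$ a position of $l$ and $j$ a position of $k_{l_i}$. The horizontal composite of $\sigma$ with a family $(\tau_x)$ sends $(i,j)$ to $(\sigma(i),\tau_{l_i}(j))$.

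There is a morphism
$$|{-}|:\mathsf{SMon}\to\mathcal S$$
sending $\otimes$ to $[x_1,x_2]$, $e$ to the empty list, $\alpha,\lambda,\rho$ to identities and $\gamma$ to the transposition. Indeed, the two sides of each axiom become parallel bijections between lists without repetition, and are thus equal. The list $|t|$ records the occurrences of variables in $t$ from left to right, and $|f|$ says where $f$ moves them. Tensor products are sent to concatenations, written $\oplus$.

The presentation in [Mim25] includes three further relations, which Kelly [Kel64] showed to be redundant. Everything below applies verbatim to either presentation. We need two of these relations, and recall their derivation.

**Lemma 3.3** (Kelly). *We have*
$$(a\otimes\rho_b)\,\alpha_{a,b,e}=\rho_{a\otimes b}\tag{K1}$$
$$\lambda_e=\rho_e .\tag{K2}$$

*Proof.* The functors $-\otimes e$ and $e\otimes-$ are isomorphic to the identity, hence faithful. Using naturality and (T), then (P), then naturality and (T) again, we get

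$$\begin{aligned}
\alpha_{a,b,e}\,\big(((a\otimes\rho_b)\,\alpha_{a,b,e})\otimes e\big)
&=(a\otimes(b\otimes\lambda_e))\,(a\otimes\alpha_{b,e,e})\,\alpha_{a,b\otimes e,e}\,(\alpha_{a,b,e}\otimes e)\\
&=(a\otimes(b\otimes\lambda_e))\,\alpha_{a,b,e\otimes e}\,\alpha_{a\otimes b,e,e}\\
&=\alpha_{a,b,e}\,(\rho_{a\otimes b}\otimes e),
\end{aligned}$$

which gives (K1). Naturality of $\rho$ gives $\rho_e\otimes e=\rho_{e\otimes e}$. By (T) and (K1), this reads $(e\otimes\lambda_e)\,\alpha_{e,e,e}=(e\otimes\rho_e)\,\alpha_{e,e,e}$, whence (K2). ∎

### 3.2. Terms without variables

A term is *closed* if it contains no variable. Since $|f|$ is a bijection, a morphism $f$ has a closed source exactly when it has a closed target.

**Lemma 3.4.** *There is exactly one morphism between any two closed terms.*

*Proof.* For closed $t$, define $q_t:t\to e$ by $q_e=\mathrm{id}$ and $q_{a\otimes b}=\lambda_e\,(q_a\otimes q_b)$. It suffices to show that every $f:t\to u$ satisfies $q_u\,f=q_t$. This property holds for identities and is stable under composition, inversion and tensor product. For the generators, naturality reduces it to the case where all arguments are $e$, that is, to

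$$\lambda_e\,(e\otimes\lambda_e)\,\alpha_{e,e,e}=\lambda_e\,(\lambda_e\otimes e),\qquad \lambda_e=\lambda_e,\qquad \rho_e=\lambda_e,\qquad \lambda_e\,\gamma_{e,e}=\lambda_e$$

for $\alpha,\lambda,\rho,\gamma$ respectively. These follow from (K2), (T) and (U). ∎

### 3.3. Every morphism splits

A *marked term* is a term $t$ with a chosen position in $|t|$. We write $x$ for the variable at this position, which may also occur elsewhere, and we underline a subterm to indicate that it contains the mark. A morphism $f:t\to u$ carries a mark on $t$ to a mark on $u$, by means of $|f|$.

**Definition 3.5.** For a marked term $t$, the term $t^\circ$ and the *extraction* $p_t:t\to x\otimes t^\circ$ are defined inductively by

$$\begin{aligned}
\underline x^{\,\circ}&=e, & p_{\underline x}&=\rho_x^{-1},\\
(\underline a\otimes b)^\circ&=a^\circ\otimes b, & p_{\underline a\otimes b}&=\alpha_{x,a^\circ,b}\,(p_a\otimes b),\\
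(b\otimes\underline a)^\circ&=a^\circ\otimes b, & p_{b\otimes\underline a}&=p_{\underline a\otimes b}\;\gamma_{b,a}.
\end{aligned}$$

A morphism $f:t\to u$ with marked source *splits* if, for the induced mark on $u$, there is a morphism $f^\circ:t^\circ\to u^\circ$ such that
$$p_u\,f=(x\otimes f^\circ)\,p_t .$$

By construction, $|p_t|$ sends the marked position to the first one, and $|t^\circ|$ is shorter than $|t|$ by one.

**Lemma 3.6.** *Every morphism of $\mathcal F$ splits, for every mark on its source.*

*Proof.* Identities split, and so do composites and inverses of split morphisms. In a commutative polygon, a mark on one vertex induces marks on all of them, and it follows that *if all the edges but one split, then so does the last*. It remains to treat tensor products and the generators.

*(1) Symmetry.* The morphism $\gamma_{b,\underline a}$ splits by the last clause of Definition 3.5, with $f^\circ$ an identity. By (I), $\gamma_{\underline a,b}$ is its inverse and splits too.

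*(2) Tensor products.* Suppose that $f:\underline a\to\underline a'$ splits, and let $g:b\to b'$ be arbitrary. By naturality of $\alpha$,

$$p_{\underline a'\otimes b'}\,(f\otimes g)=\alpha\,((x\otimes f^\circ)\otimes g)\,(p_a\otimes b)=(x\otimes(f^\circ\otimes g))\,p_{\underline a\otimes b},$$

so $f\otimes g$ splits. Then $g\otimes f$ splits by (1) and the naturality square of $\gamma$.

*(3) Unitors.* By naturality of $\rho$ and (K1),

$$p_a\,\rho_a=\rho_{x\otimes a^\circ}\,(p_a\otimes e)=(x\otimes\rho_{a^\circ})\,p_{\underline a\otimes e},$$

so $\rho_a$ splits. Then $\lambda_a$ splits by (U) and (1).

*(4) Associator, marked in its first argument.* By naturality of $\alpha$ and (P),

$$\begin{aligned}
p_{\underline a\otimes(b\otimes c)}\;\alpha_{a,b,c}
&=\alpha_{x,a^\circ,b\otimes c}\;\alpha_{x\otimes a^\circ,b,c}\;((p_a\otimes b)\otimes c)\\
&=(x\otimes\alpha_{a^\circ,b,c})\;\alpha_{x,a^\circ\otimes b,c}\;(\alpha_{x,a^\circ,b}\otimes c)\;((p_a\otimes b)\otimes c)\\
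&=(x\otimes\alpha_{a^\circ,b,c})\;p_{(\underline a\otimes b)\otimes c}.
\end{aligned}$$

*(5) Associator, marked in another argument.* In the hexagon (H), the three edges involving $\gamma$ split for any mark, by (1) and (2). The other three edges are

$$\alpha_{a,b,c},\qquad\alpha_{b,a,c},\qquad\alpha_{b,c,a}.$$

Put the mark in $b$. The last two split by (4), hence so does the first. As $a,b,c$ are arbitrary, every associator marked in its second argument splits. Now put the mark in $a$. The first splits by (4) and the second by what we have just shown, hence so does the last. Thus every associator marked in its third argument splits. ∎

### 3.4. Coherence for affine terms

Both coherence theorems are consequences of the following statement.

**Proposition 3.7.** *For all terms $t,u$ and every color-preserving bijection $\sigma:|t|\to|u|$, there is exactly one morphism $f:t\to u$ such that $|f|=\sigma$.*

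*Proof.* We use induction on the length of $|t|$. Length zero is Lemma 3.4. Otherwise, mark any position in $t$, and mark its image under $\sigma$ in $u$. The bijection $|p_u|\,\sigma\,|p_t|^{-1}$ fixes the first position, so it is $\mathrm{id}\oplus\sigma^\circ$ for a unique $\sigma^\circ:|t^\circ|\to|u^\circ|$. For $g:t^\circ\to u^\circ$, the morphism

$$p_u^{-1}\,(x\otimes g)\,p_t$$

has image $\sigma$ if and only if $|g|=\sigma^\circ$. By Lemma 3.6, every morphism $t\to u$ with image $\sigma$ is of this form. By the induction hypothesis, there is exactly one $g$ with $|g|=\sigma^\circ$. ∎

A term is *affine* if no variable is repeated in it. A *formal diagram* in a symmetric monoidal category is the interpretation of two parallel morphisms of $\mathcal F$, for some assignment of objects to the variables.

**Theorem 3.8 (S1).** *If $t$ is affine, there is at most one 2-cell $t\to u$ in $\mathsf{SMon}$, and there is one exactly when $u$ is affine with the same variables. Consequently, in any symmetric monoidal category, every formal diagram with affine source commutes.*

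*Proof.* Since $|t|$ has no repetition, there is at most one color-preserving bijection $|t|\to|u|$, and it exists exactly under the stated condition. Apply Proposition 3.7. ∎

### 3.5. General coherence

**Theorem 3.9 (S2).** *For $W=\{\alpha,\lambda,\rho\}$, the morphism $|{-}|$ induces an isomorphism of Lawvere 2-theories*
$$\mathsf{SMon}/W\;\cong\;\mathcal S .$$

*Proof.* We check the hypotheses of Lemma 2.5. The functor $\mathsf{SMon}(n,1)\to\mathcal S(n,1)$ maps $\mathcal W(n,1)$ to identities, is surjective on objects, and is full and faithful by Proposition 3.7. Finally, the components of $\mathcal W(n,1)$ form a monoid under $\otimes$, in which the class of a term $t$ is the product of the classes of the entries of $|t|$. Two terms with the same list are therefore joined by a morphism of $\mathcal W(n,1)$. ∎

## 4. Future works

The symmetry is essential to our argument, which does not prove coherence for categories that are only monoidal. It does not apply as it stands to braided categories either: without (I), step (1) of Lemma 3.6 fails, since a strand may wind around the others. The conjectures of [Mim25] on strictification of algebras for general 2-theories are not addressed here. It would be interesting to know whether extraction can be adapted to rig categories, where distributivity duplicates the marked occurrence.
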